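# A Short Proof of Learning Failure in Episodic Bandit Social Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Banihashem, Collina and Slivkins (2026) study a two-armed bandit in which each self-interested agent controls $m$ consecutive rounds and values a symmetric function of her rewards. Their main theorem says that, for small selection costs, the better arm is abandoned with probability at least $q^m$, where $q>0$ depends only on the prior. We give a short proof of this theorem, with the same bound on the number of pulls. An identity for exchanging two consecutive actions reduces the analysis of optimal policies to one induction with two cases. The proof also extends to non-conjugate priors.

## 1 Introduction

Consider a population of users who choose between two products and publish their experiences. If each user chooses only once, nobody has a reason to experiment, and a few unlucky reviews can bury the better product. A user who chooses several times does have a reason to experiment. Banihashem, Collina and Slivkins (2026), henceforth BCS, prove that the better product can be buried all the same.

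The hard part of their proof concerns a single agent. Suppose arm 2 would look worse than arm 1 does now, even after an unbroken run of successes. One must show that the agent does not pull arm 2 now. Her utility is nonlinear, she may skip rounds, and she may well want arm 2 later if arm 1 disappoints. BCS handle this by enumerating her possible continuations. We ask:

> **(Q)** Is there a direct reason why such an agent declines arm 2?

**Our contributions.** We give such a reason, and with it a short proof of the main theorem of BCS (their Theorem 4.1). We track the *gap* of each action: the utility lost by taking it and then playing optimally. Exchanging two consecutive actions expresses the advantage of arm 1 through the gaps in the next round. The same identity compares arm 1 with arm 2 and with skipping.

The original argument uses a four-case analysis for $m=2$, a separate induction for $\min$-like utilities, a four-case induction for general $m$, and two lemmas that maintain a condition on the cost (BCS, Lemmas C.1 and D.1–D.4). We replace these with the identity and one two-case induction. Appendix A contains the entire proof and uses no result of BCS. The later appendices give consequences and extensions.

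### 1.1 Related Work

The model and the theorem are due to BCS, and we know of no proof other than theirs. We keep their choice of bad event, in which arm 1's posterior mean stays high while arm 2 begins with a run of zeros. We also keep their device of evaluating arm 2 optimistically. The martingale argument for arm 1 comes from the single-round setting of Banihashem, Hajiaghayi, Shin and Slivkins (2023), who credit it to Mark Sellke; see also Slivkins (2019, Chapter 11).

Exchanging two pulls is a classical technique in Bayesian bandits. Our identity is a version, with costs and nonlinear utility, of the recursion for the advantage of one arm in Berry (1972); see also Berry and Fristedt (1985). Related inductions appear for two-point priors in Feldman (1962) and, with general utilities, in Chen, Lin and Zhang (2022). BCS themselves swap two pulls in some of their cases, and our Case I makes the same comparison as their Lemma D.2. Our contribution is to let the identity carry the whole inductive step, including costs, skips and ties.

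## 2 Model and Preliminaries

We work in the model of BCS, *Episodic Bandit Social Learning* (EpiBSL).

**Arms and rewards.** Arms 1 and 2 give Bernoulli rewards with means $\mu_1,\mu_2$. The means are independent, with $\mu_i\sim\mathrm{Beta}(\alpha_i,\beta_i)$. As in BCS, we assume $\mathbb E[\mu_1]>\mathbb E[\mu_2]$. Each pull costs $c_{\rm sel}>0$. A third action, denoted $0$, skips the round at no cost and returns reward $0$.

**Agent utility.** Rounds are grouped into episodes of length $m\ge2$, with one agent per episode. An agent with total reward $j$ has *score* $f(j)$, where $f:\{0,\dots,m\}\to[0,m]$ is non-decreasing and $0=f(0)<f(m)$. These are exactly the symmetric aggregation functions of BCS. Her utility is her score minus her costs.

**Agent behavior.** Agent $e$ sees all earlier actions and rewards. She picks a deterministic adaptive policy $\pi_e$ for her episode that maximizes her posterior expected utility. Ties may be broken arbitrarily.

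### 2.1 Regret

Write $U(\pi\mid\vec\mu)$ for the expected utility of policy $\pi$ given the means, and let $U^*(\vec\mu)=\max_\pi U(\pi\mid\vec\mu)$. The Bayesian regret over $T$ episodes is
$$\mathrm{BReg}(T)=\sum_{e=1}^T\mathbb E\big[U^*(\vec\mu)-U(\pi_e\mid\vec\mu)\big].$$

### 2.2 Preliminaries

A $\mathrm{Beta}(\alpha,\beta)$ belief has mean $\alpha/(\alpha+\beta)$. A success (reward 1) increments $\alpha$, and a zero increments $\beta$. Besides finite-horizon dynamic programming, we use Ville's (1939) inequality: a nonnegative martingale $(Z_k)_{k\ge0}$ satisfies $\Pr[\exists k: Z_k\ge\lambda]\le\mathbb E[Z_0]/\lambda$ for every $\lambda>0$.

## 3 Learning Failures and Regret

**Definition 3.1 (BCS).** For $c>0$ and $N\in\mathbb N$, the event $\mathtt{FAIL}_{c,N}$ is the conjunction of:

- $\mu_1,\mu_2\in(c,1-c)$;
- $\mu_2\ge\mu_1+c$;
- arm 2 receives at most $N$ pulls over all episodes.

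BCS show that this event forces linear regret. Appendix B gives a short proof of the following version, which is not needed for the main theorem.

**Lemma 3.2.** *If $c_{\rm sel}\le c^mf(m)/(2m)$, then for every $T$,*
$$\mathrm{BReg}(T)\ge\tfrac12 f(m)\big(c^m\Pr[\mathtt{FAIL}_{c,N}]\cdot T-N-1\big).$$

## 4 Failure Results and Techniques

Let $\delta$ be the smallest positive increment $f(j+1)-f(j)$, and set
$$\theta=\mathbb E[\mu_2],\qquad N=1+\big\lfloor (m-1)\beta_2/\alpha_2\big\rfloor,\qquad c_{\max}=\theta^m\delta/m .$$

**Theorem 4.1 (BCS, Theorem 4.1).** *There are $c,q>0$, determined by the prior alone, such that for every $m\ge2$, every symmetric $f$ and every cost $0<c_{\rm sel}<c_{\max}$,*
$$\Pr[\mathtt{FAIL}_{c,N}]\ge q^m .$$

**Remark 4.2.** Our $N$ is the value specified in Remark 4.2 of BCS. Their theorem lists $N$ among the constants determined by the prior, although their formula also involves $m$. This dependence on $m$ is unavoidable (Proposition 5.2).

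Combining the theorem with Lemma 3.2 gives linear regret.

**Corollary 4.3.** *If also $c_{\rm sel}\le c^mf(m)/(2m)$, then $\mathrm{BReg}(T)\ge\frac12f(m)\big((cq)^mT-N-1\big)$ for every $T$.*

### 4.1 Proof Sketch for the Theorem

Call a situation *separated* if arm 1's posterior mean is at least $\theta$ and arm 2's cannot reach $\theta$ in any remaining round of the episode. We show that arm 2 is then strictly suboptimal, and that arm 1 is optimal whenever the score is still undecided.

If one zero would end all hope of raising the score, only the all-ones path matters, and we compare policies directly. Otherwise we use induction. After any action other than arm 1, the agent is content to pull arm 1 next, unless a success has just decided the score. So she could have pulled arm 1 first. The exceptional case also favors arm 1, which is more likely to produce that success and save the next pull.

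It remains to see that separation can become permanent. With constant probability, arm 1's posterior mean never falls below $\theta$. With probability $e^{-O(m)}$, arm 2 is excellent and yet starts with $N$ zeros.

## 5 Discussion and Extensions

**Costs.** The upper bound on the cost enters once, in Case I of Lemma A.2. It is needed only in the form $n\,c_{\rm sel}<\theta^n(f(j+n)-f(j))$, whenever the right side is positive. Moreover, the proof works verbatim for any $\theta\in[\mathbb E\mu_2,\mathbb E\mu_1)$. Taking $\theta=\mathbb E\mu_1-\frac14\mathbb E[\mu_1-\mu_2]$ covers every cost allowed by the explicit threshold in Appendix D of BCS.

**Conjugate priors and beyond.** BCS conjecture that their analysis extends to general priors and bounded rewards. For Bernoulli rewards, our proof extends to general priors with little change (Appendix C.1).

**Proposition 5.1.** *Let $\mu_1,\mu_2$ be independent, with arbitrary positive densities on $(0,1)$. Then Theorem 4.1 holds with $\theta=\mathbb E[\mu_1]/2$ and $N=Cm$, for an integer $C$ determined by the prior.*

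**Episode length.** No single $N$ works for all $m$ (Appendix C.2).

**Proposition 5.2.** *Fix Beta priors, $c>0$ and $N\in\mathbb N$. If $f(j)=j$ and $c_{\rm sel}<\alpha_2/(\alpha_2+\beta_2+N)$, then $\Pr[\mathtt{FAIL}_{c,N}]=0$ for all $m$ above a threshold determined by the priors, $c$ and $N$.*

**Other results of BCS.** We do not reprove their supplementary results, such as those for non-symmetric $f$ with $m=2$, or for unrestricted costs in special cases.

## Impact Statement

This paper simplifies the proof of a known theoretical result. We expect no direct societal effects.

## References

- Banihashem, K., Collina, N., and Slivkins, A. Bandit social learning with exploration episodes. arXiv:2602.05835, 2026.
- Banihashem, K., Hajiaghayi, M., Shin, S., and Slivkins, A. Bandit social learning: Exploration under myopic behavior. arXiv:2302.07425. Preliminary version in *NeurIPS*, 2023.
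- Berry, D. A. A Bernoulli two-armed bandit. *Annals of Mathematical Statistics*, 43(3):871–897, 1972.
- Berry, D. A. and Fristedt, B. *Bandit Problems: Sequential Allocation of Experiments*. Chapman and Hall, 1985.
- Chen, Z., Lin, Y., and Zhang, J. A confirmation of a conjecture on the Feldman's two-armed bandit problem. arXiv:2206.00821, 2022.
- Feldman, D. Contributions to the "two-armed bandit" problem. *Annals of Mathematical Statistics*, 33(3):847–856, 1962.
- Slivkins, A. Introduction to multi-armed bandits. *Foundations and Trends in Machine Learning*, 12(1–2), 2019.
- Ville, J. *Étude critique de la notion de collectif*. Gauthier-Villars, 1939.

---

## Appendix A. Proof of Theorem 4.1: Symmetric Functions

**Notation.** A *state* $s$ consists of the two posteriors, the agent's total reward $j$ so far, and the number $n$ of rounds left in her episode, including the current one. Write $p_1,p_2$ for the posterior means and $s{\cdot}a$ for the random state after action $a$. The actions have costs $\kappa_0=0$ and $\kappa_1=\kappa_2=c_{\rm sel}$.

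Let $V(s)$ be the maximum expected value of the score minus the costs yet to be paid. Thus $V(s)=f(j)$ if $n=0$, and for $n\ge1$,
$$Q_a(s)=\mathbb E\,V(s{\cdot}a)-\kappa_a,\qquad V(s)=\max_aQ_a(s),\qquad G_a(s)=V(s)-Q_a(s)\ge0 .$$
An optimal policy takes only actions whose *gap* $G_a$ is zero.

**Lemma A.1 (exchange).** *If $n\ge2$ and $a\in\{0,2\}$, then*
$$Q_1(s)-Q_a(s)=\mathbb E\,G_a(s{\cdot}1)-\mathbb E\,G_1(s{\cdot}a).$$

*Proof.* Substituting $V=Q_a+G_a$ at $s{\cdot}1$, and $V=Q_1+G_1$ at $s{\cdot}a$, gives
$$\begin{aligned}
Q_1(s)&=\mathbb E\,V(s{\cdot}1{\cdot}a)-\kappa_1-\kappa_a+\mathbb E\,G_a(s{\cdot}1),\\
Q_a(s)&=\mathbb E\,V(s{\cdot}a{\cdot}1)-\kappa_1-\kappa_a+\mathbb E\,G_1(s{\cdot}a).
\end{aligned}$$
The arms are independent and a state does not record the order of rewards. So $s{\cdot}1{\cdot}a$ and $s{\cdot}a{\cdot}1$ have the same distribution. Subtract. ∎

Consider a state with $n\ge1$. Call it *settled* if $f(j+n)=f(j)$. In a settled state, $V=f(j)$ and $G_1=G_2=c_{\rm sel}$. Call it *separated* if
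$$p_1\ \ge\ \theta\ >\ \frac{\alpha+n-1}{\alpha+\beta+n-1},$$
where $\mathrm{Beta}(\alpha,\beta)$ is arm 2's current posterior. The fraction is the largest posterior mean that arm 2 can have in any remaining round. Hence $p_1>p_2$ in a separated state, and separation persists within the episode unless arm 1 returns a zero.

**Lemma A.2 (no pull).** *Let $0<c_{\rm sel}<c_{\max}$, and let $s$ be separated. Then $G_2(s)>0$. If $s$ is not settled, then also $G_1(s)=0$.*

*Proof.* We use induction on $n$. The claim is immediate for settled states, so suppose $s$ is not settled. It suffices to show that $Q_1(s)\ge Q_0(s)$ and $Q_1(s)>Q_2(s)$.

**Case I: $f(j+n-1)=f(j)$.** This includes the base case $n=1$. The score is $f(j)$ unless all $n$ remaining rewards are 1, in which case it is larger by some $g\ge\delta$. We measure expected utility relative to $f(j)$. For $y\in(0,1]^n$, put
$$\Phi(y)=g\,y_1\cdots y_n-c_{\rm sel}\sum_{k=1}^n y_1\cdots y_{k-1}
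=y_1\cdots y_n\cdot\Big(g-c_{\rm sel}\sum_{k=1}^n\frac1{y_k\cdots y_n}\Big).$$
Let $x_k\ge\theta$ be arm 1's posterior mean after $k-1$ further successes. Pulling arm 1 until its first zero, and then skipping, earns
$$\Phi(x)\ge\theta^n\delta-n\,c_{\rm sel}>0.$$

Now take any policy that does not start with arm 1, and follow it along the all-ones path. If it skips on this path, it earns at most $0$. Otherwise it earns at most $\Phi(y)$, where $y_k$ is the posterior mean of the arm it pulls at step $k$ of the path. Separation gives $y_k\le x_k$ for all $k$, and $y_1<x_1$. In the product form of $\Phi$, passing from $x$ to $y$ strictly lowers the first factor and does not raise the second, which is positive at $x$. So $\Phi(y)<\Phi(x)$. Thus $Q_1(s)$ exceeds both $Q_0(s)$ and $Q_2(s)$.

**Case II: $f(j+n-1)>f(j)$.** Here $n\ge2$. After a skip, or after a zero from arm 2, the state is separated and not settled. By induction, $G_1=0$ in both of these states. Lemma A.1 therefore gives
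$$Q_1(s)-Q_0(s)\ge0,\qquad Q_1(s)-Q_2(s)\ge p_1G_2(s')-p_2G_1(s''),$$
where $s'$ and $s''$ are the states after a success of arm 1 and of arm 2, respectively. Both are separated, with total reward $j+1$ and $n-1$ rounds left. So either both are settled or neither is. If both are, the last expression equals $(p_1-p_2)\,c_{\rm sel}>0$. If neither is, it is positive because $G_2(s')>0=G_1(s'')$ by induction. ∎

**Proof of Theorem 4.1.** Draw an infinite tape of rewards for each arm in advance, so that the arm's $k$-th pull reveals entry $k$. Let $M_k$ be the posterior mean of $\mu_1$ given the first $k$ entries of its tape. Then $1-M_k$ is a nonnegative martingale, and Ville's inequality gives
$$\Pr[\exists k: M_k\le\theta]\le\frac{1-\mathbb E[\mu_1]}{1-\theta}<1 .$$
Since $0<\mu_1<1$ almost surely, there is $c\in(0,\frac14)$ for which the event
$$\mathcal E_1=\{M_k>\theta\text{ for all }k\ge0\}\cap\{c<\mu_1<1-3c\}$$
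has probability $\rho_1>0$. Let $\rho_2=\Pr[1-2c<\mu_2<1-c]>0$. The numbers $c,\rho_1,\rho_2$ depend only on the prior. The event
$$\mathcal E_2=\{\text{arm 2's tape starts with $N$ zeros}\}\cap\{1-2c<\mu_2<1-c\}$$
is independent of $\mathcal E_1$ and has probability at least $\rho_2c^N$.

On $\mathcal E_1\cap\mathcal E_2$, the means satisfy the first two conditions of Definition 3.1. Consider any round in which arm 2 has already been pulled exactly $N$ times. Its posterior is $\mathrm{Beta}(\alpha_2,\beta_2+N)$, and $N\alpha_2>(m-1)\beta_2$ rearranges to
$$\frac{\alpha_2+m-1}{\alpha_2+\beta_2+N+m-1}<\frac{\alpha_2}{\alpha_2+\beta_2}=\theta. \tag{1}$$
Since $n\le m$ and $p_1>\theta$, the state is separated. By Lemma A.2, arm 2 is not pulled. So it never receives more than $N$ pulls, and $\mathtt{FAIL}_{c,N}$ occurs. Finally, $N\le m(1+\beta_2/\alpha_2)$, so
$$\Pr[\mathtt{FAIL}_{c,N}]\ge\rho_1\rho_2\,c^N\ge q^m,\qquad\text{where } q=\rho_1\rho_2\,c^{\,1+\beta_2/\alpha_2}.\qquad ∎$$

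## Appendix B. Proof of Lemma 3.2: Failures and Regret

Following BCS, say that a policy *considers* arm 2 if it pulls that arm with positive probability. Let $C_e$ be the event that $\pi_e$ considers arm 2. Let $B_e$ be the event that the means satisfy the first two conditions of Definition 3.1 and arm 2 has at most $N$ pulls before episode $e$. Note that $B_e\supseteq\mathtt{FAIL}_{c,N}$.

On $B_e\cap C_e$, some fixed sequence of fewer than $m$ rewards leads to a pull of arm 2. Given the means and the past, this sequence has probability at least $c^m$. At most $N+1$ episodes can both satisfy $B_e$ and pull arm 2. Hence, for any cost,
$$\sum_{e\ge1}\Pr[B_e\cap C_e]\le(N+1)\,c^{-m}. \tag{2}$$

On $B_e\setminus C_e$, compare $\pi_e$ with always pulling arm 2. Couple the two policies using independent uniform variables $u_1,\dots,u_m$, where arm $i$ succeeds in round $t$ if $u_t\le\mu_i$. Always pulling arm 2 never scores less. With probability at least $c^m$, every $u_t$ lies in $(\mu_1,\mu_2]$, and then the two scores are $f(m)$ and $0$. So
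$$U^*(\vec\mu)-U(\pi_e\mid\vec\mu)\ge c^mf(m)-m\,c_{\rm sel}\ge c^mf(m)/2 .$$
Every episode has nonnegative regret. By (2), $\sum_{e\le T}\Pr[B_e\setminus C_e]\ge T\Pr[\mathtt{FAIL}_{c,N}]-(N+1)c^{-m}$, and the lemma follows. ∎

## Appendix C. Proofs for Section 5

### C.1 Proof of Proposition 5.1: general priors

Call a state separated if $p_1\ge\theta$ and every posterior mean that arm 2 can have in a remaining round of the episode is below $\theta$. Under any prior, a success does not lower the posterior mean, because $\mathbb E[\mu^2]\ge\mathbb E[\mu]^2$. So Lemmas A.1 and A.2 hold with the same proofs. The rest of Appendix A applies, with $q=\rho_1\rho_2c^C$, once we replace (1).

Suppose arm 2 has returned $N$ zeros followed by fewer than $m$ arbitrary rewards. The likelihood of these data is at most $(1-\theta/2)^N$ when $\mu_2>\theta/2$. It is at least $(\theta/8)^m(1-\theta/4)^N$ when $\mu_2\in[\theta/8,\theta/4]$. The posterior probability that $\mu_2>\theta/2$ is therefore at most
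$$\frac{(8/\theta)^m}{\Pr[\theta/8\le\mu_2\le\theta/4]}\left(\frac{1-\theta/2}{1-\theta/4}\right)^{N}.$$
For $N=Cm$, with $C$ large enough in terms of the prior, this is below $\theta/2$. The posterior mean is then below $\theta$, as required. ∎

### C.2 Proof of Proposition 5.2: dependence on $m$

Let $\eta=\alpha_2/(\alpha_2+\beta_2+N)$, and choose $k$ with $(\alpha_2+k)/(\alpha_2+\beta_2+N+k)>1-c/2$. Take any $m$ with $(m-k)\,\eta^kc/2>k$, and suppose $\Pr[\mathtt{FAIL}_{c,N}]>0$.

While arm 2 has at most $N$ pulls, its posterior mean is at least $\eta>c_{\rm sel}$. Skipping is then worse than pulling arm 2 and disregarding the result. So on $\mathtt{FAIL}_{c,N}$, arm 1 is pulled infinitely often, and its posterior mean converges almost surely to $\mu_1<1-c$. By (2), almost surely on this event, some episode starts with $p_1<1-c$ and does not consider arm 2. Its policy always pulls arm 1, for an expected score of $mp_1$.

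The agent could instead pull arm 2 for $k$ rounds, stay with it if all $k$ pulls succeed, and otherwise switch to arm 1. This has the same cost, and its expected score is at least $(m-k)(p_1+\eta^kc/2)>mp_1$. This contradicts the optimality of her policy. ∎
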